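\documentclass[aps,prd,onecolumn,nofootinbib,notitlepage,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\nn}{\hat{n}}
\newcommand{\Hp}{\mathcal{H}_{\perp}}
\newcommand{\Hk}{\mathcal{H}_{k}}
\newcommand{\sh}{\sqrt{h}\,}

\begin{document}

\title{Hamiltonian formulation of quadratic teleparallel gravity in $n\geq 4$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirac analysis of the teleparallel equivalent of general relativity (TEGR) is extended to every parity-even Lagrangian quadratic in the torsion, in every dimension $n\geq4$. For each of the nine types of theories we find all the constraints, classify them, and count the degrees of freedom. The count holds on an open part of the constraint surface, which is proved to be non-empty. The Lagrange multipliers are obtained there without solving differential equations. The super-Hamiltonian produces secondary constraints that were missed in previous four-dimensional studies. As a result, for $n=4$ Type 8 has five degrees of freedom instead of six or four, Type 9 has one instead of three, and the gauge symmetries attributed to Types 3 and 7 are absent. Gauge freedom beyond the diffeomorphisms remains only in TEGR and in the four-dimensional Type 9.
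\end{abstract}

\maketitle

\section{Introduction}

A degenerate kinetic term signals that a field theory has fewer degrees of freedom than field components, but it does not tell how many. The answer requires following the primary constraints in time until no new condition appears, and sorting the resulting set into first and second class \cite{Dirac}. If there are $N_1$ constraints of the first class and $N_2$ of the second, then
\begin{equation}
\#\,\text{d.o.f.}=\#\,\text{canonical pairs}-N_1-\tfrac12 N_2 .\label{dof}
\end{equation}
In a nonlinear theory the rank of the Poisson brackets can depend on the fields, so one has to show that the assumed rank is attained by some solution of the constraints. Moreover, the equations for the Lagrange multipliers can be differential equations, a difficulty that has been stressed for teleparallel theories in Ref.~\cite{DHZ}.

For the teleparallel equivalent of general relativity (TEGR) the program is complete \cite{BN,Maluf,Okolow}. Ferraro and Guzm\'an \cite{FG} carried it out in $n$ dimensions from the second order Lagrangian, and obtained a first class algebra with $n(n-3)/2$ degrees of freedom. TEGR is one member of a three-parameter family of Lagrangians quadratic in the torsion, known as new general relativity \cite{HS}. For $n=4$, Blixt, Hohmann and Pfeifer \cite{BHP} divided this family into nine types according to their primary constraints (see also Ref.~\cite{GK}). The nondegenerate Type 1 has eight degrees of freedom \cite{Mitric}. The one-parameter theory, or Type 2, was studied by Cheng, Chern and Nester \cite{CCN}, who found that its constraint structure depends on the fields. The linearized spectra are given in Ref.~\cite{GSV}.

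The works closest to the present one are those of Tomonari and Blixt \cite{TB} and Tomonari \cite{Tom}, which propose nonlinear counts for all the degenerate types other than TEGR in four dimensions. There the super-Hamiltonian is taken to commute with the primary constraints, and is left out of their consistency conditions. We will see that it does not commute with them. We are not aware of any count for these types when $n>4$.

In this work we complete the Dirac algorithm for the nine types in every dimension $n\geq 4$. The result is Table~\ref{table}. It holds for \emph{regular} data, which are defined by explicit rank conditions, and we construct such data for all values of the couplings and of $n$. For $n=4$ it changes the number of degrees of freedom of Types 8 and 9. For Types 3, 4 and 7 the number agrees with Refs.~\cite{TB,Tom}, but it comes from different constraints.

Sections \ref{lag} and \ref{split} present the Lagrangian and its decomposition into space and time. Section \ref{ham} gives the Hamiltonian and the primary constraints, and Section \ref{transf} studies the transformations they generate. The secondary constraints are derived in Section \ref{sec}. In Section \ref{alg} we show that the algorithm ends and count the degrees of freedom. Section \ref{sum} is a summary, and the Appendix contains the construction of regular data.

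\section{Quadratic teleparallel Lagrangian}\label{lag}

Let $\mathbf{E}^a=E^a_\mu dx^\mu$ be the vielbein, $e_a^\mu$ its inverse and $E$ its determinant. We use $\eta_{ab}=\text{diag}(-1,1,\dots,1)$ and $\partial_a\doteq e_a^\mu\partial_\mu$. All statements are local, and smearing functions have compact support. The torsion is $\mathbf{T}^a=d\mathbf{E}^a=\frac12T^a{}_{bc}\mathbf{E}^b\wedge\mathbf{E}^c$. Its trace and the components of the 3-form $\mathbf{E}_a\wedge\mathbf{T}^a$ are
\begin{equation}
v_c\doteq T^a{}_{ac},\qquad B_{abc}\doteq T_{abc}+T_{bca}+T_{cab},
\end{equation}
and $\partial_\mu(Ee_a^\mu)=-Ev_a$. Since $B_{abc}B^{abc}=3T_{abc}T^{abc}-6T_{abc}T^{bac}$, any parity-even quadratic Lagrangian can be written as
\begin{equation}
L=E\,\ell,\qquad \ell=\sigma\,\mathbb{T}+\frac{\alpha}{2}\,v_av^a-\frac{\beta}{12}\,B_{abc}B^{abc},\label{L}
\end{equation}
where $\sigma,\alpha,\beta$ are constants and
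\begin{equation}
\mathbb{T}\doteq-\tfrac14T_{abc}T^{abc}-\tfrac12T_{abc}T^{bac}+v_av^a .
\end{equation}
The TEGR Lagrangian $E\,\mathbb{T}$ differs from the Einstein-Hilbert one, $E\overline{R}$, by a divergence. We will also use
\begin{equation}
D\doteq n-1,\qquad \tau\doteq2(n-2)\,\sigma+(n-1)\,\alpha .
\end{equation}

Two variations of $L$ will be needed. Under a local Lorentz transformation $\delta\mathbf{E}^a=\lambda^a{}_b\mathbf{E}^b$, the inhomogeneous part of $\delta T_{abc}$ is $\partial_b\lambda_{ac}-\partial_c\lambda_{ab}$. Up to divergences,
\begin{equation}
\delta L\simeq E\,(\alpha\,v^b\partial^a\lambda_{ab}+\beta\,B^{cab}\partial_c\lambda_{ab})
\simeq-\lambda_{ab}\left[\alpha E\,\partial^av^b+\beta\,\partial_\mu(EB^{\mu ab})\right].\label{lorentz}
\end{equation}
Under a rescaling $\delta\mathbf{E}^a=f\mathbf{E}^a$, the inhomogeneous part of $\delta T_{abc}$ is $\eta_{ac}\partial_bf-\eta_{ab}\partial_cf$. It contributes $-(n-1)\partial_cf$ to $\delta v_c$, nothing to $\delta B_{abc}$, and $-2(n-2)v^a\partial_af$ to $\delta\mathbb{T}$. Hence
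\begin{equation}
\delta L=(n-2)fL-\tau E\,v^a\partial_af .\label{weyl}
\end{equation}

\section{Lagrangian in terms of the spatial vielbein}\label{split}

On a spacelike slice of constant $x^0$, let $\theta^a\doteq E^a_i\,dx^i$, with $i=1,\dots,D$. Spatial indices are moved with $h_{ij}=\theta_{ai}\theta^a_j$. A dot between spatial tensors is the contraction of all their indices, and $X^2\doteq X\cdot X$. The unit normal $\nn^a(\theta)$ obeys $\nn_a\theta^a=0$ and $\nn_a\nn^a=-1$, and the index $\perp$ means contraction with it. Lapse and shift are defined by $E_0^a=N\nn^a+N^i\theta^a_i$. The velocities enter the torsion through
\begin{equation}
\dot\theta^a_j=\partial_jE^a_0+N\,T^a{}_{\perp j}+N^i\,T^a{}_{ij}.\label{vel}
\end{equation}
We therefore use $W_{ij}\doteq T_{i\perp j}$ and $W_j\doteq T_{\perp\perp j}$ as velocities. The quantities
\begin{equation}
t_j\doteq T^i{}_{ij},\qquad \kappa_{ij}\doteq\theta_{ai}\,\partial_j\nn^a,\qquad F_{ij}\doteq T_{\perp ij}=\kappa_{ij}-\kappa_{ji},
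\end{equation}
as well as $T_{kij}$ and $B_{ijk}$, depend only on $\theta$. As forms on the slice, $F=-d\nn_a\wedge\theta^a$ and $B=\theta_a\wedge d\theta^a$. Besides,
\begin{equation}
v_\perp=-W^i{}_i,\qquad v_j=t_j-W_j,\qquad b_{ij}\doteq B_{\perp ij}=F_{ij}-2W_{[ij]} .
\end{equation}
Splitting each contraction in Eq.~(\ref{L}) into normal and tangent parts, one finds
\begin{align}
\ell&=\sigma\left(W_{(ij)}W^{(ij)}-v_\perp^2+F^{ij}W_{ij}-2t^jW_j+U\right)+\frac\alpha2\,(v_jv^j-v_\perp^2)+\frac\beta4\,b^2-\frac{\beta}{12}\,B^2,\label{ell}\\
U&\doteq\tfrac14F^2-\tfrac14T_{kij}T^{kij}-\tfrac12T_{kij}T^{ikj}+t^2 ,
\end{align}
where $B^2=B_{ijk}B^{ijk}$, and $E=N\sqrt h$.

\section{Canonical Hamiltonian and primary constraints}\label{ham}

The momenta conjugate to $N$ and $N^i$ vanish. As usual, we discard these $n$ pairs together with their $n$ first class constraints, and treat $N,N^i$ as multipliers. There remain $n(n-1)$ pairs $(\theta^a_j,\pi_a^j)$, with
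\begin{equation}
\pi_a^j=\sh(\theta_{ai}P^{ij}+\nn_aP^j),\qquad P^{ij}=\frac{\partial\ell}{\partial W_{ij}},\qquad P^j=\frac{\partial\ell}{\partial W_j}.
\end{equation}
Denoting the symmetric traceless part by angular brackets, Eq.~(\ref{ell}) gives
\begin{equation}
\begin{aligned}
S^{ij}&\doteq P^{\langle ij\rangle}=2\sigma\,W^{\langle ij\rangle},&\qquad P&\doteq P^i{}_i=\tau\,v_\perp,\\
A^{ij}&\doteq\sigma F^{ij}-P^{[ij]}=\beta\,b^{ij},& V^j&\doteq-P^j-2\sigma t^j=\alpha\,v^j .
\end{aligned}\label{mom}
\end{equation}
So $S$, $P$, $A$ or $V$ is a primary constraint precisely when $\sigma$, $\tau$, $\beta$ or $\alpha$ vanishes, respectively. If two of $\sigma,\alpha,\tau$ vanish, so does the third. This leaves nine nontrivial types, which we number as in Refs.~\cite{TB,Tom}:
\begin{equation}
\begin{array}{c|ccccccccc}
\text{Type}&1&2&3&4&5&6&7&8&9\\ \hline
\text{constraints}&\ \text{none}\ &\ V\ &\ A\ &\ S\ &\ P\ &\ V,A\ &\ S,A\ &\ P,A\ &\ S,P,V
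\end{array}
\end{equation}
Type 6 is TEGR. We call $\mathcal{P}$ the surface defined by these constraints.

By Eq.~(\ref{vel}), $\pi_a^j\dot\theta^a_j-L=N\Hp+N^k\Hk$ up to a divergence, where $\Hp=\sh(P^{ij}W_{ij}+P^jW_j-\ell)-\nn^a\partial_j\pi_a^j$. Using Eqs.~(\ref{mom}),
\begin{align}
\Hp&=\sh\left[\frac{S^2}{4\sigma}-\frac{P^2}{2D\tau}+\frac{V^2}{2\alpha}+\frac{A^2}{4\beta}-V\cdot t-\frac12A\cdot F-\sigma U+\frac{\beta}{12}B^2+P^{ij}\kappa_{ij}\right]+\partial_j(\sh P^j),\label{Hperp}\\
\Hk&=\pi_a^j\,T^a{}_{kj}-\theta^a_k\,\partial_j\pi_a^j=\pi_a^j\,\partial_k\theta^a_j-\partial_j(\theta^a_k\pi_a^j).\label{Hk}
\end{align}
A fraction whose denominator vanishes is to be omitted, which corresponds to the pseudo-inverse prescription of Ref.~\cite{FG}. The variation of lapse and shift imposes $\Hp\approx0$ and $\Hk\approx0$. The super-momenta $\Hk$ generate spatial diffeomorphisms, so they commute weakly with all the constraints found below.

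\section{Transformations generated by the primary constraints}\label{transf}

Any variation of $\theta$ has the form $\delta_s\theta^a_j=\theta^{ai}s_{ij}+\nn^as_j$, and it implies $\delta_s\nn^a=\theta^{aj}s_j$. We define its action on phase space by $\delta_s\doteq\{\,\cdot\,,\Phi[s]\}$, where
\begin{equation}
\Phi[s]\doteq\int\left[\pi_a^j\,\delta_s\theta^a_j-\sigma\sh(F^{ij}s_{ij}+2t^js_j)\right]
=\int\sh\left[S^{ij}s_{ij}+\frac PD\,s^i{}_i-A^{ij}s_{ij}+V^js_j\right].\label{Phi}
\end{equation}
Thus $V$ generates boosts ($s_j=u_j$), $A$ rotations ($s_{ij}=\lambda_{ij}=-\lambda_{ji}$), $P$ dilations ($s_{ij}=fh_{ij}$), and $S$ traceless strains ($s_{ij}=s_{\langle ij\rangle}$). The primary Hamiltonian is
\begin{equation}
H_p=\int(N\Hp+N^k\Hk)+\Phi[s_*],
\end{equation}
where the multiplier $s_*$ runs over the constrained sectors.

The consistency conditions can be read from the Euler-Lagrange expressions $\mathcal{E}_a^\mu$, by a standard argument \cite{BGPR}. Take any history, not necessarily a solution, and define $\pi$ by Eqs.~(\ref{mom}). There is a unique $s_*$ such that $\dot\theta=\delta H_p/\delta\pi$. As in any Legendre transformation, $\delta H_p/\delta\theta=-\delta L/\delta\theta$, the last derivative being taken at fixed $\dot\theta$. So $-\dot\pi-\delta H_p/\delta\theta$ is the Euler-Lagrange expression of $\theta$. A primary constraint $\Phi[s]$ vanishes along the history, and its time derivative gives
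\begin{equation}
\{\Phi[s],H_p\}=\int\mathcal{E}_a^\mu\,\delta_sE^a_\mu\qquad\text{on }\mathcal{P},\label{EL}
\end{equation}
with $N,N^i$ held fixed in $\delta_sE^a_\mu$. For boosts and rotations, $\delta_sE^a_\mu$ is a local Lorentz transformation, so the integrand is given by Eq.~(\ref{lorentz}). A dilation differs from a rescaling by a change of the lapse, which only adds a multiple of $\Hp$.

\subsection{Brackets between primary constraints}

Define $s''$ by $\delta_{s''}\theta=(\delta_{s'}\delta_s-\delta_s\delta_{s'})\theta$. The difference $\{\Phi[s],\Phi[s']\}-\Phi[s'']$ does not contain the momenta and is proportional to $\sigma$. If $s,s'$ are boosts or rotations, it vanishes on the primary surface of TEGR, by Eqs.~(\ref{EL}) and (\ref{lorentz}) with $\alpha=\beta=0$. Since $\theta$ is arbitrary on that surface, the difference vanishes identically. This is the Lorentz algebra of Ref.~\cite{FG}. The rotations close among themselves, and
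\begin{equation}
\{\Phi[u],\Phi[u']\}=2\int\sh A^{ij}u_iu'_j,\qquad\{\Phi[\lambda],\Phi[u]\}=\int\sh u^i\lambda_{ij}V^j .\label{boosts}
\end{equation}
Since $h_{ij}$ is Lorentz invariant, the second bracket means that
\begin{equation}
\delta_uA^{ij}=-u^{[i}V^{j]},\qquad\delta_\lambda(\theta^a_jV^j)=0 .\label{AV}
\end{equation}

A dilation acts as $\delta\theta=f\theta$, $\delta\pi=-f\pi$, and two dilations commute. The product $\theta^a_i\pi_a^j$ is invariant, while $\delta(\sh F_i{}^j)=(n-2)f\sh F_i{}^j$. Therefore, when $A=0$,
\begin{equation}
\{\Phi[f],\Phi[\lambda]\}=(n-2)\,\sigma\int\sh f\,F\cdot\lambda,\qquad\text{i.e.}\qquad\delta_\lambda P=(n-2)\,\sigma\,F\cdot\lambda .\label{dil}
\end{equation}

Strains are constrained only if $\sigma=0$, and then all the brackets are given by commutators. The traceless $s_{ij}$ are the variations that preserve $\nn^a$ and $\sqrt h$, so they close among themselves. The commutator of a strain and a boost is a boost. For fixed symmetric $s_{ij},s'_{ij}$ we have $\delta_{s'}h=2s'$ and $\delta_{s'}\delta_s\theta=-\theta s's$ in matrix notation. Hence, in Types 4 and 9,
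\begin{equation}
\{\Phi[s],\Phi[s']\}\approx-\int\sh A^{ij}\,[s,s']_{ij}.\label{strains}
\end{equation}
Removing the traces of $s$ and $s'$ in Type 4 only adds terms proportional to $S$.

\subsection{Null directions}\label{null}

We have found that on $\mathcal{P}$ the brackets between primary constraints form an algebraic antisymmetric matrix $\Omega$. Each null direction of $\Omega$ generates a flow tangent to $\mathcal{P}$, and its consistency condition contains no multiplier $s_*$.

In Types 3, 5, 6 and 7, $\Omega=0$. In Type 8 we assume $F\neq0$. Then $\Omega$ has rank two, and the null directions are the rotations with $F\cdot\lambda=0$.

In Type 2 we assume that $b_{ij}=A_{ij}/\beta$ has maximal rank. If $n$ is odd there is no null direction. If $n$ is even, $b_{ij}$ annihilates a unit vector $z$, and the only null direction is the boost $u=\varphi z$.

In Types 4 and 9 we choose an orthonormal coframe $\omega^i$ on the slice such that
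\begin{equation}
b=\sum_{I=1}^{r}b_I\,\omega^{2I-1}\wedge\omega^{2I},\qquad r\doteq\lfloor D/2\rfloor ,\label{adapted}
\end{equation}
with $z=\omega^D$ if $n$ is even. We assume that the $b_I^2$ are distinct and nonzero. For symmetric $s$ the matrix $[b,s]$ is symmetric and traceless, so Eq.~(\ref{strains}) says that $s$ is null if and only if $[b,s]=0$. Such an $s$ preserves the eigenspaces of the matrix $b^i{}_kb^k{}_j$. It is a multiple $\rho_I$ of the identity on the $I$th plane, and it has an eigenvalue $\rho_0$ along $z$ if $n$ is even. This makes $\lfloor n/2\rfloor$ parameters. In Type 4 they are restricted by $\bar\rho\doteq s^i{}_i=0$. In Type 9 they are free, and the boost $\varphi z$ is a further null direction if $n$ is even.

\section{More secondary constraints}\label{sec}

For each null direction we now compute the consistency condition $\chi\approx0$. We also compute the variation of $\chi$ along the null directions,
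\begin{equation}
\delta_s\chi\approx K s .\label{K}
\end{equation}
Although $\chi$ contains spatial derivatives, $K$ will be an algebraic square matrix in every case. In TEGR, $\chi$ vanishes identically by Eq.~(\ref{lorentz}).

\subsection{Type 2}

Only even $n$ needs to be considered, and we may set $N^i=0$. Let $z_a\doteq\theta_{ai}z^i$. By Eqs.~(\ref{EL}) and (\ref{lorentz}), the condition is $z_a\nn_b\,\partial_\mu(EB^{\mu ab})=0$, where
\begin{equation}
EB^{0ab}=-\sh b^{ij}\theta^a_i\theta^b_j,\qquad
EB^{iab}=N\sh\left[B^{ijk}\theta^a_j\theta^b_k-b^{ij}(\theta^a_j\nn^b-\nn^a\theta^b_j)\right].
\end{equation}
The time derivative does not contribute, because both $z_a$ and $\nn_b$ annihilate $B^{0ab}$. Using $b^{ij}z_j=0$, the spatial part is $N\sh(B^{ijk}z_j\nn_b\partial_i\theta^b_k-b^{ij}\theta^a_j\partial_iz_a)=\frac12N\sh\chi$, with
\begin{equation}
\chi=b\cdot G-M\cdot F,\qquad G\doteq-dz_a\wedge\theta^a,\qquad M_{kl}\doteq z^jB_{jkl}.\label{chi2}
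\end{equation}
Since $V=0$, Eq.~(\ref{AV}) shows that the boost $u=\varphi z$ leaves $h_{ij}$, $b_{ij}$ and $z_i$ unchanged. From $\delta\theta^a=\varphi\nn^az$, $\delta\nn^a=\varphi z^a$ and $\delta z^a=\varphi\nn^a$ we get
\begin{equation}
\delta F=\varphi G-d\varphi\wedge z,\qquad\delta G=\varphi F-\varphi\,\nn^adz_a\wedge z,\qquad\delta B=2\varphi\,z\wedge F .
\end{equation}
Both $b$ and $M$ are orthogonal to $z$, so $d\varphi$ drops out of $\delta\chi$. If $\bar F$ is the projection of $F$ orthogonal to $z$, then $\delta M=2\varphi\bar F$ and
\begin{equation}
K=b\cdot F-M\cdot G-2\bar F^2 .\label{K2}
\end{equation}

\subsection{Types 3 and 8}

Here $\beta=0$ and $\alpha\neq0$. We introduce
\begin{equation}
Y_{ij}\doteq\theta^a_j\,\partial_iv_a=\theta^a_j\,\partial_i(\theta_{ak}v^k)-v_\perp\kappa_{ji},\label{Y}
\end{equation}
where we used $v_a=\theta_{ak}v^k-\nn_av_\perp$. Equations (\ref{EL}) and (\ref{lorentz}) give $\{\Phi[\lambda],H_p\}=-\alpha\int N\sh\lambda\cdot Y$. So consistency requires
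\begin{equation}
\chi_{ij}\doteq Y_{ij}-Y_{ji}\approx0 .\label{chi3}
\end{equation}
By Eq.~(\ref{AV}), a rotation leaves $\theta_{ak}v^k$ unchanged, and it also preserves $\nn_a$. Thus $\delta_\lambda v_a=-\nn_a\delta_\lambda v_\perp$. For symmetric $Y$ it follows that
\begin{equation}
\delta_\lambda\chi=Y\lambda+\lambda Y+F\,\delta_\lambda v_\perp .\label{dchi3}
\end{equation}

In Type 3, $v_\perp=P/\tau$ is a function on phase space. All the components of Eq.~(\ref{chi3}) are secondary constraints, and Eq.~(\ref{dil}) yields
\begin{equation}
K\lambda=Y\lambda+\lambda Y+\frac{(n-2)\,\sigma}{\tau}\,(F\cdot\lambda)\,F .\label{K3}
\end{equation}

In Type 8, $v_\perp$ is an unsolved velocity, that is, a multiplier. It enters $\chi_{ij}$ through the term $v_\perp F_{ij}$, so it is fixed by $F\cdot\chi=0$. We substitute this value in $Y$. The secondary constraints are the components of $\chi$ orthogonal to $F$. By Eq.~(\ref{dchi3}), $K$ is the bilinear form
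\begin{equation}
\lambda'\cdot K\lambda=\lambda'\cdot(Y\lambda+\lambda Y),\qquad F\cdot\lambda=F\cdot\lambda'=0 .\label{K8}
\end{equation}

\subsection{Type 5}

For $\tau=0$, Eqs.~(\ref{EL}) and (\ref{weyl}) give $\chi=\ell$. The function (\ref{ell}) is a quadratic polynomial in the velocities that does not contain $v_\perp$. Completing squares,
\begin{equation}
\chi=\mathcal{K}-\mathcal{U},\qquad\mathcal{K}\doteq\frac{S^2}{4\sigma}+\frac{P_jP^j}{2\alpha}+\frac{P_{[ij]}P^{[ij]}}{4\beta},\label{chi5}
\end{equation}
where $-\mathcal{U}(\theta)$ is the stationary value of $\ell$ with respect to the velocities. According to Eq.~(\ref{weyl}), a finite rescaling multiplies $\ell$ by $e^{-2f}$ for any function $f$. It then does the same to $\mathcal{U}$. On the other hand, a dilation multiplies the orthonormal components of $P^{ij}$ and $P^j$ by $e^{-Df}$. Hence
\begin{equation}
K=-2D\,\mathcal{K}+2\,\mathcal{U}\approx-2(n-2)\,\mathcal{U}.\label{K5}
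\end{equation}

\subsection{Types 4, 7 and 9}

For $\sigma=0$, the momenta on $\mathcal{P}$ are $\pi_a^j=\sh[\alpha(v_\perp\theta_a^j-v^j\nn_a)-\beta\,\theta_{ai}b^{ij}]$. The trace of Eq.~(\ref{Y}) is $\sh Y^i{}_i=\partial_j(\sh v^j)+\sh(t_jv^j-v_\perp\kappa^i{}_i)$. Then Eq.~(\ref{Hperp}) becomes
\begin{equation}
\Hp=\sh\left[\alpha\left(\tfrac12v_av^a-Y^i{}_i\right)+\beta\left(\tfrac14b^2-b\cdot F+\tfrac1{12}B^2\right)\right].\label{H0}
\end{equation}
We will integrate the null flows and evaluate $\Hp$ along them.

A null $s_{ij}$ acts as
\begin{equation}
\delta\theta^a_j=\theta^a_i\,s^i{}_j,\qquad\delta\pi_a^j=-s^j{}_k\,\pi_a^k .\label{flow}
\end{equation}
This is immediate in Type 7, where $s^i{}_j$ can be taken independent of the fields. In Types 4 and 9, $s^i{}_j$ must vary with $h_{ij}$ in order to stay symmetric. This adds $\sh P_i{}^j\delta s^i{}_j=\beta\sh b^{ij}s^k{}_j\,\delta h_{ik}$ to the variation of the generator. The added term vanishes, because $b^{ij}s^k{}_j$ is antisymmetric in $i,k$ when $[b,s]=0$.

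The flow (\ref{flow}) preserves $\nn^a$. It also preserves the matrix $\theta^a_i\pi_a^j=\sh P_i{}^j$, which commutes with $s$, and the product $\theta^b_j\,\nn^a\pi_a^j$. In Types 4 and 7, where $s$ is traceless, it follows that $v_a$ is invariant.

In Type 7 the finite flow is $\theta\to\theta e^{s}$, and $\Hp\to\alpha\sh[\frac12v_av^a-(e^{-s})^i{}_jY_i{}^j]$. The first variation gives the $D^2-1$ secondary constraints
\begin{equation}
\chi_{ij}=Y_{ij}-\frac1D\,h_{ij}Y^k{}_k .
\end{equation}
Together with $\Hp\approx0$, they imply $Y_{ij}\approx h_{ij}v_av^a/(2D)$. The second variation then shows that $K$ is a nonzero multiple of the form $v_av^a\,s^i{}_js'^j{}_i$. It is invertible if $v_av^a\neq0$.

In Types 4 and 9 we use the coframe (\ref{adapted}) to write $\theta^a=\Lambda^a_i\,\omega^i$ and $\nn^a=\Lambda^a_\perp$, where $\Lambda$ is a Lorentz matrix. Let $\Gamma_{ij}\doteq\Lambda_{ai}\,d\Lambda^a_j$ and $\Gamma_{\perp j}\doteq\Lambda_{a\perp}d\Lambda^a_j$. Then
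\begin{equation}
F=\Gamma_{\perp i}\wedge\omega^i,\qquad B=\omega^i\wedge d\omega^i-\Gamma_{ij}\wedge\omega^i\wedge\omega^j .\label{FB}
\end{equation}
Let $\rho_{(i)}$ be the parameter of the block that contains the direction $i$. The finite strains keep $\Lambda$ fixed and act as
\begin{equation}
\omega^i\to e^{\rho_{(i)}}\omega^i,\qquad\sqrt h\to e^{\bar\rho}\sqrt h,\qquad b_I\to e^{-\bar\rho}\,b_I .\label{fstrain}
\end{equation}
In Type 4 they take $Y^i{}_i$ to $\sum_ie^{-\rho_{(i)}}Y_{ii}$, in orthonormal components. The boost of Type 9 commutes with the strains and preserves $\omega^i$ and $b_I$, by Eq.~(\ref{AV}). It adds $-d\varphi$ to $\Gamma_{\perp D}$, and for $i\neq D$ it acts as
\begin{equation}
\Gamma_{\perp i}\to\Gamma_{\perp i}\cosh\varphi+\Gamma_{Di}\sinh\varphi,\qquad\Gamma_{Di}\to\Gamma_{Di}\cosh\varphi+\Gamma_{\perp i}\sinh\varphi .\label{fboost}
\end{equation}
The gradients $d\rho_{(i)}$ drop out of $\omega^i\wedge d\omega^i$, and $\Gamma_{\perp D}$ appears neither in $B$ nor in $b\cdot F$. So, along the null flows, $\Hp$ is at each point an ordinary function of $(\rho,\varphi)$, with no derivatives of these parameters. The secondary constraints $\chi$ are its first derivatives at the origin, and $K$ is its Hessian there.

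\section{Algebra of constraints}\label{alg}

A solution of the primary constraints and of $\Hp=\Hk=\chi=0$ will be called \emph{regular} if it satisfies the rank assumptions of Section \ref{null} and $\det K\neq0$. These conditions are open. For Types 1 and 6 no condition is imposed. For Type 9 in four dimensions $K$ turns out to be always singular, and we only require $b\neq0$. The Appendix proves that regular data exist in all cases.

\subsection{General case}

Let us leave aside TEGR and the four-dimensional Type 9. We split the primary constraints into the null ones, $\Phi_0$, and a complement $\Phi_1$, on which $\Omega$ restricts to an invertible matrix $\Omega_1$. The brackets of $(\Phi_0,\Phi_1,\chi)$ form the matrix
\begin{equation}
\begin{pmatrix}0&0&-K^{T}\\0&\Omega_1&*\\K&*&*\end{pmatrix}.\label{matrix}
\end{equation}
The starred blocks may be differential operators. However, the matrix is block triangular, and the blocks to be inverted are algebraic. Its inverse is therefore a differential operator, obtained by back substitution. All these constraints are second class. The consistency of $\Phi_1$ fixes the multipliers of $\Phi_1$, and then the consistency of $\chi$ fixes those of $\Phi_0$. The resulting $s_*$ is unique, local, and linear in $N,N^k$.

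It remains to examine $\Hp$ and $\Hk$. Diffeomorphism invariance implies the Noether identity
\begin{equation}
E^a_\nu\,\partial_\mu\mathcal{E}_a^\mu=\mathcal{E}_a^\mu\,T^a{}_{\nu\mu}.\label{noether}
\end{equation}
Take a point of the constraint surface, and multipliers for which the flow of $H_p$ is tangent to $\mathcal{P}$. Equations (\ref{mom}) map the velocities affinely onto the momenta allowed by $\mathcal{P}$. So we can choose $\dot\theta$ and $\ddot\theta$ to obtain a history whose image in phase space is tangent to that flow. This history satisfies $\mathcal{E}_a^\mu=0$ on the slice. Equation (\ref{noether}) then gives $\partial_0\mathcal{E}_a^0=0$ on the slice. Since the $\mathcal{E}_a^0$ are invertible linear combinations of $\Hp$ and $\Hk$,
\begin{equation}
\{\Hp,H_p\}\approx0,\qquad\{\Hk,H_p\}\approx0 .\label{HH}
\end{equation}
The algorithm has thus ended. Once $s_*$ is substituted, $H_p$ commutes weakly with every constraint for arbitrary $N>0$ and $N^k$, and by linearity for any $N$. It provides $n$ first class constraints.

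These are independent of each other and of the second class set. Indeed, a linear differential relation would give compactly supported $N,N^k$, not all zero, for which the flow of $H_p$ vanishes. Now, the flow with unit lapse defines a solution as a formal power series in time. A diffeomorphism that fixes the slice pointwise turns it into a solution with any other lapse and shift, without changing $\theta$, $\pi$ or $T^a{}_{\perp j}$ on the slice. Since $s_*$ is unique, $T^a{}_{\perp j}$ depends only on the canonical data. With $\dot\theta=0$, Eq.~(\ref{vel}) is then a homogeneous linear ordinary differential equation for $E_0^a$ along each curve in the slice. It has no nonzero solution of compact support.

Equation (\ref{dof}) now reads
\begin{equation}
\#\,\text{d.o.f.}=n(n-2)-\tfrac12\left(\#\Phi+\#\chi\right).
\end{equation}
The values of $\#\Phi$ and $\#\chi$ follow from Eqs.~(\ref{mom}) and Section \ref{null}, and are collected in Table~\ref{table}. In TEGR, Eq.~(\ref{HH}) holds for every $s_*$, so all the constraints are first class and we recover the result of Ref.~\cite{FG}.

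\begin{table}[t]
\caption{Constraints and degrees of freedom for regular data. Here $\epsilon_n=1$ for even $n$ and $\epsilon_n=0$ for odd $n$. The constraints $\Phi,\chi$ are second class, except for all those of Type 6 and three of those of Type 9 with $n=4$. The last column shows the four-dimensional counts of Refs.~\cite{FG,Mitric,TB,Tom}.}
\label{table}
\renewcommand{\arraystretch}{1.35}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Type & vanishing couplings & $\#\Phi$ & $\#\chi$ & d.o.f. & $n=4$ & earlier\\ \hline
1 & none & $0$ & $0$ & $n(n-2)$ & 8 & 8\\
2 & $\alpha$ & $n-1$ & $\epsilon_n$ & $n(n-2)-\lfloor n/2\rfloor$ & 6 & 6\\
3 & $\beta$ & $\binom{n-1}{2}$ & $\binom{n-1}{2}$ & $(n+1)(n-2)/2$ & 5 & 5\\
4 & $\sigma$ & $\binom n2-1$ & $\lfloor n/2\rfloor-1$ & $n(n-2)-\lfloor n^2/4\rfloor+1$ & 5 & 5\\
5 & $\tau$ & $1$ & $1$ & $n(n-2)-1$ & 7 & 7\\
6 & $\alpha,\beta$ & $\binom n2$ & $0$ & $n(n-3)/2$ & 2 & 2\\
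7 & $\sigma,\beta$ & $n(n-2)$ & $n(n-2)$ & $0$ & 0 & 0\\
8 & $\tau,\beta$ & $\binom{n-1}{2}+1$ & $\binom{n-1}{2}-1$ & $(n+1)(n-2)/2$ & \textbf{5} & 6 or 4\\
9, $n>4$ & $\sigma,\alpha,\tau$ & $\binom n2+n-1$ & $\lfloor n/2\rfloor+\epsilon_n$ & $n(n-2)-\lfloor n/2\rfloor-\lfloor n^2/4\rfloor$ & & \\
9, $n=4$ & $\sigma,\alpha,\tau$ & $9$ & $2$ & $1$ & \textbf{1} & 3
\end{tabular}
\end{ruledtabular}
\end{table}

The count for Types 3 and 8 is that of a massive graviton, and this can be understood independently. For $\beta=0$, we introduce $n$ auxiliary scalars $w^a$ by replacing $\frac12v_av^a$ with $w^av_a-\frac12w_aw^a$. An integration by parts gives
\begin{equation}
L\simeq E\left[\sigma\overline{R}+\alpha\,e_a^\mu\partial_\mu w^a-\frac\alpha2\,w_aw^a\right].\label{massive}
\end{equation}
The second term is the vielbein form \cite{HR} of the minimal mass term of de Rham, Gabadadze and Tolley \cite{dRGT}, with $w^a$ as St\"uckelberg fields. Because of the last term, the theory belongs to the generalized massive gravities of Ref.~\cite{GMG}, whose coefficients depend on $w_aw^a$. Those theories have five degrees of freedom in four dimensions, as we have found.

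\subsection{Type 9 in dimension $n=4$}\label{nine}

There are nine primary constraints. The matrix $\Omega$ has rank six, with null directions $\rho_0,\rho_1,\varphi$. We use components in the coframe (\ref{adapted}), where $z=\omega^3$ and the 2-form defined in Eq.~(\ref{chi2}) is $G=\Gamma_{3j}\wedge\omega^j$. By Eq.~(\ref{FB}),
\begin{equation}
m\doteq B_{123}=\zeta+2G_{12}+q,\qquad\zeta\doteq(dz)_{12},\qquad q\doteq(d\omega^1)_{23}+(d\omega^2)_{31}-2(\Gamma_{12})_3 .
\end{equation}
We evaluate $\int N^k\Hk=\int\pi_a^j(\mathcal{L}_{\vec N}\theta^a)_j$ for a shift along $z$, with $\pi_a^j=-\beta\sh\theta_{ai}b^{ij}$. The result is $z^k\Hk=\beta\sh b_1q$, so $q\approx0$. Along the null flows (\ref{fstrain}) and (\ref{fboost}), $\Hp$ is then $\beta\sqrt h/2$ times
\begin{equation}
b_1^2\,e^{-2\rho_1-\rho_0}-4b_1e^{-\rho_1}(F_{12}\cosh\varphi+G_{12}\sinh\varphi)
+e^{\rho_0}\left(\zeta e^{\rho_0-\rho_1}+2G_{12}\cosh\varphi+2F_{12}\sinh\varphi\right)^2 .
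\end{equation}
This function and its derivatives with respect to $\rho_0,\rho_1,\varphi$ must vanish at the origin:
\begin{equation}
b_1^2-4b_1F_{12}+m^2=0,\quad m^2-b_1^2+2m\zeta=0,\quad4b_1F_{12}-2b_1^2-2m\zeta=0,\quad mF_{12}=b_1G_{12}.
\end{equation}
The sum of the first three equations gives $m^2=b_1^2$. Hence $\zeta=0$, $F_{12}=b_1/2$ and $G_{12}=m/2$, and the fourth equation is satisfied automatically. So there are only two secondary constraints besides $\Hp$ and $\Hk$:
\begin{equation}
\zeta\approx0,\qquad m\mp b_1\approx0 .\label{chi9}
\end{equation}

To see that they are independent, let $C\doteq b_1z$, so that $\sh b^{ij}=\varepsilon^{ijk}C_k$. The pair $(\theta,C)$ parametrizes $\mathcal{P}$. The constraint $\zeta=0$ reads $C\wedge dC=0$ and involves only $C$. At fixed $C$, the constraints $\Hp$, $\Hk$ and $m\mp b_1$ can be solved for the four components $T^a{}_{12}$ and for $m$. These five combinations of $\partial_i\theta^a_j$ have independent principal symbols, as one checks on the covector $\omega^1$.

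The null flows preserve $\zeta=0$, and multiply both $m/b_1$ and $F_{12}/b_1$ by $e^{\rho_0+\rho_1\pm\varphi}$. The two flows with $\rho_0+\rho_1\pm\varphi=0$ are thus tangent to the whole constraint surface, and their generators are first class. The third null constraint, the six $\Phi_1$, and $m\mp b_1$ have brackets of the form (\ref{matrix}). They make eight second class constraints.

Finally we show that $\zeta$ yields a first class constraint. Let $Z\doteq\int g\,C\wedge dC$, with $g$ a smearing function. On the constraint surface $dC=\gamma\wedge C$ for some 1-form $\gamma$. Let $\xi$ be the part of $dg+2g\gamma$ orthogonal to $z$, and $\xi^a\doteq\theta^{aj}\xi_j$. For any variation tangent to $\mathcal{P}$,
\begin{equation}
\delta Z=\int\delta C\wedge\xi\wedge C=\int\delta(\sh b^{jk})\,\xi_jC_k=-\frac1\beta\int\xi^aC_k\,\delta\pi_a^k ,
\end{equation}
where we used $b^{jk}C_k=0$. So, after adding a combination of primary constraints, $-\beta Z$ generates
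\begin{equation}
\delta\theta^a=\xi^a\,C,\qquad\delta\pi_a^j=0 .
\end{equation}
This flow is tangent to $\mathcal{P}$ and has $\delta C=0$. It keeps $\Lambda$ and $\omega^3$ fixed, and adds multiples of $\omega^3$ to $\omega^1$ and $\omega^2$. Therefore it does not change $\sqrt h$, $b_1$, $\zeta$, $F_{12}$ or $G_{12}$. It preserves $\Hk=0$, and so $q=0$, because $\Hk$ commutes weakly with every constraint. Then it preserves $m$ and $\Hp$ too. Its generator is first class, and in particular $\zeta=0$ is preserved by $H_p$.

Equation (\ref{HH}) applies as before, so there are no more constraints. We have $N_1=4+2+1=7$ and $N_2=8$, and
\begin{equation}
\#\,\text{d.o.f.}=12-7-4=1 .
\end{equation}

\section{Summary}\label{sum}

We have completed the Dirac algorithm for the Lagrangians (\ref{L}) in every dimension $n\geq4$. The structure of each theory is governed by two algebraic matrices. The first one, $\Omega$, contains the brackets between primary constraints, and its null directions produce the secondary constraints. The second one, $K$, describes how the latter change along those directions. When $K$ is invertible, all these constraints are second class and the only gauge transformations are the diffeomorphisms. This happens on a non-empty open part of the constraint surface in every theory, with two exceptions: TEGR, and Type 9 in four dimensions, which has three additional first class constraints. The numbers of degrees of freedom are those of Table~\ref{table}.

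The differences from Refs.~\cite{TB,Tom} come from the brackets with $\Hp$ and from the rank of $\Omega$. In Types 3 and 7 the primary constraints commute with each other, but not with the secondary constraints they produce. In Type 4 the secondary constraints are derivatives of (\ref{H0}), and they do not impose $P=0$. For $n=4$, Type 8 has two secondary constraints, which leave five degrees of freedom. In Type 9 only six of the nine primary constraints are paired by $\Omega$, and one degree of freedom remains.

These results concern regular data. We have not classified the data on which the ranks drop, and we do not claim that every component of the constraint surface contains regular data. In particular, the constant Minkowski vielbein is regular only in Types 1 and 6, so our counts need not agree with the linearized ones \cite{GSV}. We have not addressed hyperbolicity or the sign of the energy.

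\appendix
\section{Existence of regular data}

Types 1 and 6 need no discussion. For the other types we construct local analytic solutions of all the constraints.

\subsection{Types 2, 3, 5 and 8}

Here $\sigma\neq0$ and $S^{ij}$ is unconstrained. Suppose that $\theta$, $P$, $A$ and $V$ are given analytic fields near $x=0$, with $h_{ij}(0)=\delta_{ij}$. Let $c_0$ be the value of $\Hp$ at the origin for $S=0$. We claim that $\Hp=\Hk=0$ can be solved for $S$ if $\sigma c_0<0$.

Take an analytic orthonormal frame equal to $\partial_i$ at the origin. Keep $S^{1j}$ ($j=1,\dots,D$) and $S^{23}$ as unknowns, put $S^{22}=-S^{11}$, and set the other independent components to zero. At the origin, and for $S^{1j}=0$,
\begin{equation}
\Hp=\frac{(S^{23})^2}{2\sigma}+(\kappa_{23}+\kappa_{32})\,S^{23}+c_0 ,
\end{equation}
which has simple real roots. As $\Hp$ contains no derivatives of $S$, it determines $S^{23}$ as an analytic function of $x$ and $S^{1j}$. Then $\Hk=0$ is a quasilinear first order system for the $S^{1j}$, in which the coefficient matrix of $\partial_1S^{1j}$ is minus the identity at the origin. The Cauchy-Kovalevskaya theorem gives a solution with $S^{1j}=0$ on $x^1=0$. This proves the claim.

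In Types 2, 3 and 8, neither $\chi$ nor $K$ involves $S$. We choose, with a small $\varepsilon\neq0$,
\begin{equation}
\theta^i=dx^i,\qquad\theta^0=\varepsilon\,x^1dx^2 .
\end{equation}
Then $B=0$ everywhere, and $F=-\varepsilon\,dx^1\wedge dx^2$ at the origin.

For Type 2 we take $\sh b^{ij}$ constant and of maximal rank, with $b^{12}=1$, and with kernel $dx^D$ if $n$ is even. In the latter case $z^a$ is constant, so $G=M=0$ and $\chi=0$. Equation (\ref{K2}) gives $K=-2\varepsilon-4\varepsilon^2\neq0$ at the origin. Since $\tau=2(n-2)\sigma$, a large constant $P$ makes $\sigma c_0<0$.

For Types 3 and 8 we take $v_a=c\,(0,x^1,\dots,x^D)$ with $\sigma\alpha c>0$, and define $V$ and $P$ by Eqs.~(\ref{mom}). Then $Y_{ij}=c\,\delta_{ij}$, so Eq.~(\ref{chi3}) holds. At the origin, the matrix $K$ of Eqs.~(\ref{K3}) and (\ref{K8}) is $2c+O(\varepsilon^2)$, and $c_0=-\alpha cD+O(\varepsilon)$ has the required sign.

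For Type 5 we take $\theta^0=0$ and $\theta^i=dx^i+\frac12T^i{}_{jk}x^jdx^k$, where the only independent nonzero constants are $T_{123}=-T_{231}=1$. At the origin $F$, $t$ and $B$ vanish and $U=-2$, so $\mathcal{U}=2\sigma\neq0$. We set $P=0$, $P^{[ij]}=0$ and $P^j=0$ for $j\neq1$, and add $P^1$ to the previous unknowns. At the origin, with $S^{1j}=P^1=0$, the constraint (\ref{chi5}) has the simple root $S^{23}=2\sigma$. We use it to eliminate $S^{23}$. Then $\Hk=0$ and $\Hp=0$ are solved for $\partial_1S^{1j}$ and $\partial_1P^1$, and the Cauchy-Kovalevskaya theorem applies again. By Eq.~(\ref{K5}) the solution is regular.

\subsection{Types 4 and 7}

For Type 4 we take $\theta^0=0$, $\theta^i=dx^i$, constant $b_I$ with distinct nonzero squares, and $v_\perp=0$. We set $v_i=w(x^1+\dots+x^D)$ for all $i$, where $w$ solves
\begin{equation}
w'=\frac12\,w^2+\frac{\beta\,b^2}{4\alpha D},\qquad w(0)=0 .
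\end{equation}
Then $\Hk=0$. Along the null flows $F=B=0$, and Eq.~(\ref{H0}) becomes $\Hp=\alpha w'\,(D-\sum_ie^{-\rho_{(i)}})$, with $\sum_i\rho_{(i)}=0$. This function and its gradient vanish at $\rho=0$. Its Hessian is definite near $x=0$, where $w'\neq0$.

For Type 7 we take $\theta^0=0$, $\theta^i=2D\,dx^i/|x|^2$ and $v_a=(0,x^1,\dots,x^D)$, with $x\neq0$. Since $\pi_a^j$ is proportional to the constant $\nn_a$, we have $\Hk=0$. Besides, $Y_{ij}=h_{ij}v_av^a/(2D)$ with $v_av^a=|x|^2\neq0$, as required.

\subsection{Type 9}

We take $\omega^i=dx^i$ and constant $b_I$. The forms $\Gamma$ will be $\Gamma=X_k\,dx^k$, with constant commuting Lorentz generators $X_k$, so that $\Lambda=\exp(X_kx^k)$. Equation (\ref{Hk}) gives $\Hk=-\beta\,b^{ij}(\Gamma_{ij})_k$, which vanishes if $\Gamma_{2I-1,2I}=0$ for all $I$.

For $n=4$ we choose $\Gamma_{\perp2}=\Gamma_{32}=\frac12b_1\,dx^1$ as the only independent nonzero components. Then $\zeta=q=0$, $F_{12}=G_{12}=b_1/2$ and $m=b_1$. All the constraints of Section \ref{nine} hold.

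For $n>4$ we have $r\geq2$. We choose distinct nonzero $b_I^2$ with $\sum_Ib_I^2=r$, and set
\begin{equation}
\Gamma_{\perp,2I}=\frac{k}{2b_I},\qquad\Gamma_{24}=\frac k2,\qquad k\doteq\sum_{I=1}^rdx^{2I-1}.
\end{equation}
If $n$ is even we add $\Gamma_{13}=\Gamma_{1D}=\frac12(dx^3+dx^D)$. The two generators so defined commute, because they act on orthogonal subspaces.

We apply the flows (\ref{fstrain}) and (\ref{fboost}), and use Eq.~(\ref{FB}). We obtain $F_{2I-1,2I}=e^{-\rho_I}\cosh\varphi/(2b_I)$. Up to signs, the independent nonzero orthonormal components of $B$ are
\begin{equation}
B_{2I-1,2,4}=e^{-\rho_I},\qquad B_{2I-1,2J,D}=\frac{e^{-\rho_I}\sinh\varphi}{b_J},\qquad B_{1,3,D}=e^{-\rho_0}-e^{-\rho_2}\cosh\varphi ,
\end{equation}
the last two being present only for even $n$. With $c\doteq\sum_Jb_J^{-2}$, Eq.~(\ref{H0}) gives
\begin{equation}
\frac{2\Hp}{\beta}=\sum_{I=1}^r\left[e^{-\bar\rho}-2e^{-\rho_I}\cosh\varphi+(1+c\sinh^2\varphi)\,e^{\bar\rho-2\rho_I}\right]+e^{\bar\rho}\left(e^{-\rho_0}-e^{-\rho_2}\cosh\varphi\right)^2,
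\end{equation}
where $\bar\rho=\rho_0+2\sum_I\rho_I$. For odd $n$, the variables $\rho_0,\varphi$ and the last term are absent. The expansion at the origin starts at second order,
\begin{equation}
\frac{2\Hp}{\beta}=\sum_{I=1}^r(\bar\rho-\rho_I)^2+(\rho_0-\rho_2)^2+r\,(c-1)\,\varphi^2+\dots
\end{equation}
(for odd $n$ only the sum is present). Hence $\Hp=\chi=0$. The Cauchy-Schwarz inequality gives $c\geq r\geq2$. The quadratic form can thus vanish only if $\varphi=0$ and every $\rho_{(i)}$ equals $\bar\rho$. In that case $\bar\rho=D\bar\rho$, so all the parameters are zero. Therefore $K$ is definite, and the data are regular.

\end{document}
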